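\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

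\title[Harmonic metrics on NHYM bundles over noncompact manifolds]{Harmonic metrics on non-Hermitian Yang-Mills bundles over noncompact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 58E20, 53C29}
\keywords{non-Hermitian Yang-Mills connection, harmonic metric, noncompact manifold, holonomy algebra}

\begin{abstract}
We prove that semisimple non-Hermitian Yang-Mills (NHYM) bundles carry harmonic metrics over a large class of K\"ahler manifolds, which includes all quasi-projective and all simply connected ones. The K\"ahler metric is arbitrary, and nothing is assumed about the connection at infinity. We also prove two converse statements. The main tool is an interior bound for the curvature which holds uniformly for all harmonic metrics. In contrast with the compact case, the existence theorem is false for general connections.
\end{abstract}

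\maketitle

\section{Introduction}

Let $(X,g)$ be a Riemannian manifold and let $E$ be a complex vector bundle of rank $r$ over $X$ with a connection $D$. All manifolds are connected, oriented and without boundary, but they need not be compact or complete. A Hermitian metric $H$ on $E$ splits the connection as
\begin{equation}
D=D_H+\psi_H,
\end{equation}
where $D_H$ preserves $H$ and $\psi_H$ is a $1$-form with values in the $H$-self-adjoint endomorphisms.

\begin{defn}
The metric $H$ is harmonic if $D_H^*\psi_H=0$. The bundle $(E,D)$ is simple if its only $D$-invariant subbundles are $0$ and $E$, and semisimple if it is a direct sum of simple bundles.
\end{defn}

For flat bundles over compact manifolds, the existence of a harmonic metric is equivalent to semisimplicity by the work of Donaldson (\cite{Don}) and Corlette (\cite{Cor}). Flat bundles over punctured curves and quasi-projective varieties were treated by Simpson (\cite{S}), Jost-Zuo (\cite{JZ}), Mochizuki (\cite{M1,M2}) and Collins-Jacob-Yau (\cite{CJY}). Over other noncompact manifolds there are theorems of Wu-Zhang (\cite{WZ1}) for flat bundles and of Geng-Shen-Zhang (\cite{GSZ}) for projectively flat bundles. The last two works require global analytic conditions on the base and control of the bundle at infinity.

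Now let $(X,\omega)$ be K\"ahler. Following Kaledin and Verbitsky (\cite{KV}), we call $(E,D)$ a non-Hermitian Yang-Mills (NHYM) bundle if, for some constant $\lambda$,
\begin{equation}\label{NHYM}
F_D\in\Omega^{1,1}(\End(E)),\qquad \sqrt{-1}\Lambda_\omega F_D=\lambda\, Id_E .
\end{equation}
For compact $X$, Pan, Shen and Zhang (\cite{PSZ}) extended the Corlette-Donaldson theorem to NHYM bundles, as conjectured in \cite{KV}. Wu and Zhang then showed that on a compact manifold neither (\ref{NHYM}) nor the K\"ahler condition is needed.

\begin{thm}[{\cite[Theorem 1.1]{WZ2}}]\label{thm:WZ}
A vector bundle with an arbitrary connection over a compact Riemannian manifold has a harmonic metric if and only if it is semisimple.
\end{thm}

The purpose of this paper is to remove the compactness assumption from the theorem of \cite{PSZ} without replacing it by a condition at infinity. Our main result is the following.

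\begin{thm}\label{thm:m}
Let $(X,\omega)$ be a K\"ahler manifold, not necessarily compact or complete, and let $(E,D)$ be a semisimple NHYM bundle over $X$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is compact or quasi-projective; more generally, there is a holomorphic map from $X$ to a compact K\"ahler manifold or a smooth quasi-projective variety which induces an isomorphism of fundamental groups;
\item[(b)] $\pi_1(X)$ has a solvable subgroup of finite index;
\item[(c)] the pull-back of $(E,D)$ to the universal cover is simple, or is a direct sum of pairwise non-isomorphic simple bundles.
\end{enumerate}
Then $(E,D)$ admits a harmonic metric.
\end{thm}

There is no assumption on the volume or curvature of $\omega$, on the growth of $F_D$, or on the existence of a metric of finite energy. Conditions (a)--(c) are used only to handle one flat bundle attached to $(E,D)$, its \emph{flat factor}. Theorem \ref{thm:red} reduces the existence problem on an arbitrary manifold to that flat bundle. We do not settle the flat case on arbitrary noncompact manifolds.

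On a noncompact manifold a single harmonic metric does not force semisimplicity, since the Dirichlet problem on a ball is solvable for every connection (\cite{WZ1}). The equivalence survives in the following two forms.

\begin{thm}\label{thm:c}
Let $(E,D)$ be a NHYM bundle over a simply connected K\"ahler manifold $(X,\omega)$.
\begin{enumerate}
\item $(E,D)$ is semisimple if and only if it admits a harmonic metric with respect to each Riemannian metric conformal to $\omega$.
\item Suppose that $(X,\omega)$ is the universal cover of a compact K\"ahler manifold $Y$ and that $(E,D)$ is pulled back from $Y$. Then $(E,D)$ admits a harmonic metric over $X$ if and only if it is semisimple over $X$. If it is simple over $X$, any two harmonic metrics differ by a factor $e^f$ with $f$ a harmonic function.
\end{enumerate}
\end{thm}

The metrics in (2) are not assumed to be invariant under deck transformations or to satisfy a growth condition. Both theorems rest on the following estimate.

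\begin{thm}\label{thm:e}
Let $(E,D)$ be a NHYM bundle over a K\"ahler manifold $(X,\omega)$. For each compact set $Z\subset X$ and each $l\geq0$ there is a constant $C$ such that every harmonic metric $H$ on $(E,D)$ satisfies
\begin{equation}
\sup_Z|D^{(l)}F_D|_{H,\omega}\leq C,
\end{equation}
where $D^{(l)}$ is the $l$-th covariant derivative.
\end{thm}

Since $C$ does not depend on $H$, this is a universal bound of the kind found by Keller (\cite{Ke}) and Osserman (\cite{Os}) for $\Delta u=e^{u}$. Its closest relative in gauge theory is Simpson's estimate of a Higgs field in terms of its eigenvalues (\cite{S}), from which we borrow an algebraic inequality. Li and Mochizuki (\cite{LM}) used local estimates in a similar spirit to construct harmonic metrics on Higgs bundles over arbitrary open Riemann surfaces. Here the curvature takes the place of the Higgs field. We exhaust $X$ by domains, apply Theorem \ref{thm:WZ} on their doubles, and use the estimate to pass to the limit.

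The NHYM equation enters through a unique continuation property: the derivatives of the curvature at any one point span the holonomy algebra. Some hypothesis of this kind is needed. Example \ref{ex:3} gives a simple smooth connection over $\C$ with no harmonic metric, so Theorem \ref{thm:WZ} itself does not extend to noncompact manifolds.

Section \ref{sec:Pre} collects the basic formulas. Section \ref{sec:Hol} contains the unique continuation property, and Section \ref{sec:Est} the proof of Theorem \ref{thm:e}. Theorem \ref{thm:m} is proved in Section \ref{sec:Ex}. In Section \ref{sec:Con} we prove Theorem \ref{thm:c} and give examples.

\section{Preliminary}\label{sec:Pre}

In this section $(X,g)$ is a Riemannian manifold of real dimension $m$, $\Delta=\dv\operatorname{grad}$, and $D$ is any connection on $E$. We write $F=F_D$, and $\nabla=D_H$, $\psi=\psi_H$ when $H$ is understood. Norms and adjoints are taken with respect to $H$.

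\subsection{Harmonic metrics}
Viewing $H$ as a map $E\to\bar E^*$, we have $\psi=-\frac12H^{-1}DH$. Hence, if $H'=H(h\cdot,\cdot)$, then
\begin{equation}\label{change}
\psi_{H'}=h^{-1}\psi_Hh-\tfrac12h^{-1}Dh .
\end{equation}
In an orthonormal frame of $TX$, with derivatives coupled to the Levi-Civita connection, the harmonic equation reads
\begin{equation}\label{harm}
\textstyle\sum_i\nabla_i\psi_i=\sum_iD_i\psi_i=0 .
\end{equation}
Duals and tensor products of harmonic metrics are harmonic, with $\psi$ acting as a derivation. We denote this action by a dot. On $\End(E)$ it is $\psi\cdot a=[\psi,a]$.

\begin{lem}
If $H$ is harmonic and $e$ is a section of $E$, then
\begin{equation}\label{boch}
\tfrac12\Delta|e|^2\geq|\psi\cdot e|^2-3|De|^2-|\tr_gD^{(2)}e|\,|e| .
\end{equation}
If $De=0$, then
\begin{equation}\label{par}
\Delta|e|^2=4|\psi\cdot e|^2 .
\end{equation}
\end{lem}
\begin{proof}
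By (\ref{harm}), $\sum_i\nabla_i\nabla_ie=\sum_i(D_iD_ie-2\psi_iD_ie+\psi_i\psi_ie)$. Since $\nabla e=De-\psi\cdot e$, this gives
\[
\tfrac12\Delta|e|^2=|De|^2-4\operatorname{Re}\langle De,\psi\cdot e\rangle+2|\psi\cdot e|^2+\operatorname{Re}\langle\tr_gD^{(2)}e,e\rangle .
\]
Both statements follow.
\end{proof}

The next lemma is the pointwise form of the Chern-Weil formula in \cite{PSZ,WZ1}.

\begin{lem}\label{l:sub}
Let $H$ be harmonic and let $\pi$ be the orthogonal projection onto a $D$-invariant subbundle $S\neq0$. Let $k$ be any metric on $\det S$, and put $u=\log(\det(H|_S)/k)$. Then $|[\psi,\pi]|\leq|D\pi|$ and
\begin{equation}\label{sub}
\dv(du-2\psi_k)=|D\pi|^2 .
\end{equation}
In particular, $\Delta u=|D\pi|^2$ if $k$ is harmonic.
\end{lem}
\begin{proof}
The skew-adjoint part of $D\pi$ is $[\psi,\pi]$, which gives the inequality. Invariance of $S$ gives $D\pi=\pi(D\pi)(Id-\pi)$. Comparing with the skew-adjoint part, we find $D\pi=-2\pi\psi(Id-\pi)$. The self-adjoint part of the connection on $(\det S,\det H|_S)$ is $\tr(\pi\psi)$, so $du-2\psi_k=-2\tr(\pi\psi)$ by (\ref{change}). By (\ref{harm}), the divergence of this form is $-2\sum_i\tr((D_i\pi)\psi_i)=|D\pi|^2$.
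\end{proof}

We also need a local version of the higher order estimates of \cite{PSZ,WZ2}.

\begin{lem}\label{l:cpt}
Let $H_n$ be harmonic metrics defined on open sets which increase to $X$, and let $K$ be a fixed metric. If $K^{-1}H_n$ and $H_n^{-1}K$ are locally uniformly bounded, then a subsequence converges in $C^\infty_{loc}$ to a harmonic metric on $X$.
\end{lem}
\begin{proof}
We work on a small ball with $H=H_n$. Applying (\ref{boch}) to a fixed frame $e_\alpha$ gives $\Delta\sum|e_\alpha|^2\geq C^{-1}|\psi|^2-C$. Integration against a cut-off function bounds $\psi$ in $L^2_{loc}$.

The self-adjoint and skew-adjoint parts of $F_{ij}$ are
\begin{equation}\label{parts}
F^{s}_{ij}=\nabla_i\psi_j-\nabla_j\psi_i,\qquad F^a_{ij}=(F_\nabla)_{ij}+[\psi_i,\psi_j].
\end{equation}
With (\ref{harm}) and summation over repeated indices, they give
\[
\nabla_i\nabla_i\psi_j=\nabla_iF^s_{ij}+[F^a_{ij},\psi_i]+[\psi_i,[\psi_i,\psi_j]]+Ric_{ji}\psi_i .
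\]
The third term has nonnegative inner product with $\psi_j$. Also $|F|\leq C$ and $|\nabla F|\leq C(1+|\psi|)$. Thus $\Delta(1+|\psi|^2)\geq-C(1+|\psi|^2)$, and the mean value inequality (\cite[Theorem 9.20]{GT}) bounds $\psi$ in $L^\infty_{loc}$. So $H$ is bounded in $C^1_{loc}$. Equation (\ref{harm}) is the elliptic system $\tr_gD^{(2)}H=\sum_i(D_iH)H^{-1}(D_iH)$, and the interior $L^p$ and Schauder estimates bound all derivatives of $H$.
\end{proof}

From now on, indices refer to local coordinates. We put $F_{ij}=F(\partial_i,\partial_j)$ and $\psi_i=\psi(\partial_i)$, and $D_i=D_{\partial_i}$ acts on sections. The identity $\partial_i\langle b,c\rangle=\langle D_ib,c\rangle+\langle b,D_ic-2\psi_i\cdot c\rangle$ shows that, for any cut-off function $\zeta\geq0$,
\begin{equation}\label{ibp}
\Big|\int\zeta\langle D_ib,c\rangle\,dx\Big|\leq C\int|b|\big(\zeta|Dc|+\zeta|\psi\cdot c|+|d\zeta||c|\big)dx .
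\end{equation}
Here $b,c$ are sections of any tensor bundle of $E$, and $C$ does not depend on $H$.

\subsection{Connections of finite type}
In a coordinate chart, let $\cF_l$ be the finite family of sections
\[
D_{i_1}\cdots D_{i_p}F_{ij},\qquad 0\leq p\leq l,
\]
of $\End(E)$. Let $\fh_x\subset\End(E_x)$ be the complex span of the values at $x$ of all members of all $\cF_l$. It does not depend on the chart. It is the complex span of the infinitesimal holonomy algebra of \cite[Chapter II, \S10]{KN}. The identities
\begin{equation}\label{brackets}
[F_{ij},b]=D_iD_jb-D_jD_ib,\qquad [D_ia,b]=D_i[a,b]-[a,D_ib]
\end{equation}
show by induction that $\fh_x$ is a Lie subalgebra.

\begin{defn}
The connection $D$ is of finite type if $\dim\fh_x$ does not depend on $x$.
\end{defn}

For any connection, $\fh_x$ is contained in the complex span of the Lie algebra of the holonomy group at $x$. If $D$ is of finite type, the $\fh_x$ form a $D$-invariant subbundle $\fh\subset\End(E)$, and the Ambrose-Singer theorem shows that this inclusion is an equality. In that case the invariant subbundles of the pull-back of $E$ to the universal cover correspond to the $\fh_x$-invariant subspaces of $E_x$.

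\section{The holonomy algebra of NHYM bundles}\label{sec:Hol}

Real analytic connections are of finite type by a theorem of Nijenhuis (see \cite[Chapter II, \S10]{KN}). A K\"ahler metric need not be real analytic, so for NHYM connections we use unique continuation. For related statements see \cite[Lemma 4.3.21]{DK} and \cite{Ko}. The idea of projecting the curvature away from a holonomy algebra appears in the latter.

We use the Carleman estimate of Escauriaza and Vessella. The following is a weak form of \cite[Theorem 2.1]{NRT}. Let $g$ be a smooth metric near the closed ball $\bar B_R\subset\mathbb{R}^m$ with $g_{ij}(0)=\delta_{ij}$. Then there is a weight $w(x)=\varphi(|x|)$, with $\varphi$ increasing and $C^{-1}s\leq\varphi(s)\leq Cs$ on $[0,R]$, such that
\begin{equation}\label{carl}
\tau^{1/2}\big\|w^{-\tau}(|v|+|dv|)\big\|_{L^2}\leq C\|w^{-\tau}\Delta v\|_{L^2}
\end{equation}
for all large $\tau$ and all $v\in C_c^\infty(B_R\setminus\{0\})$. Cutting off near the origin extends (\ref{carl}) to all $v\in C_c^\infty(B_R)$ which vanish to infinite order at $0$.

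\begin{prop}\label{p:ft}
Every NHYM connection is of finite type.
\end{prop}
\begin{proof}
Since $F$ has type $(1,1)$ and $\Lambda_\omega F$ is parallel, the Bianchi identity gives the Yang-Mills equation: the covariant divergence of $F$ vanishes. Taking the divergence of the Bianchi identity and commuting derivatives, we obtain the Weitzenb\"ock formula
\begin{equation}\label{weitz}
\tr_gD^{(2)}F=Rm*F+[F*F].
\end{equation}
The components of the right side are linear combinations, with smooth scalar coefficients, of the $F_{ij}$ and the $[F_{ij},F_{kl}]$.

Fix a point and choose coordinates centred there with $g_{ij}(0)=\delta_{ij}$. Trivialize $E$ by parallel transport along rays. Then $D=d+A$ with $\sum x^iA_i=0$, and
\begin{equation}\label{radial}
A_j(x)=\int_0^1\sum_itx^iF_{ij}(tx)\,dt .
\end{equation}
Let $\fp\subset\mathfrak{gl}(r,\C)$ be the algebra $\fh_0$ at the origin, and let $p$ be a linear projection of $\mathfrak{gl}(r,\C)$ with kernel $\fp$. Put $f=(pF_{ij})_{i,j}$ and $e=|f|+|df|$. For a constant vector $v$ we have $A(v)=0$ along the line $tv$, so $\frac{d^l}{dt^l}F_{ij}(tv)=(D_v^lF_{ij})(tv)$. At $t=0$ this lies in $\fp$. Hence $f$ vanishes to infinite order at $0$.

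By (\ref{weitz}), the Laplacian of the matrix function $F_{ij}$ is a linear combination, with smooth scalar coefficients, of the components of $F$, $A$ and their first derivatives, and of iterated brackets of these. Since $\fp$ is a subalgebra,
\[
|p[a,b]|\leq C(|pa||b|+|a||pb|).
\]
Applying $p$ and using (\ref{radial}), we find on a ball $B_R$
\begin{equation}\label{ineq}
|\Delta f|\leq C(e+Te),\qquad Te(x):=\int_0^1e(tx)\,dt .
\end{equation}

Let $\rho=R/2$. For $0<t\leq1$ we have $w(tx)/w(x)\leq\min(1,Ct)$. So $w(x)^{-\tau}\leq(Ct)^mw(tx)^{-\tau}$ for $\tau\geq m$, and Minkowski's inequality yields
\[
\|w^{-\tau}Te\|_{L^2(B_\rho)}\leq C\int_0^1t^{m/2}dt\;\|w^{-\tau}e\|_{L^2(B_\rho)}
\]
with $C$ independent of $\tau$. Apply (\ref{carl}) to the entries of $\chi f$, where $\chi\in C_c^\infty(B_R)$ equals $1$ on $B_\rho$. We use (\ref{ineq}) on $B_\rho$ and $w\geq\varphi(\rho)$ outside it, and obtain
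\[
(\tau^{1/2}-C)\|w^{-\tau}e\|_{L^2(B_\rho)}\leq C\varphi(\rho)^{-\tau}.
\]
As $w\leq\varphi(\rho)$ on $B_\rho$, letting $\tau\to\infty$ gives $e=0$ on $B_\rho$.

Thus $F$, and by (\ref{radial}) also $A$, takes values in $\fp$ on $B_\rho$. It follows that $\fh_y\subset\fp$ for $y\in B_\rho$. Since $\dim\fh_y$ is lower semicontinuous, it is constant near the origin. It is therefore constant on $X$.
\end{proof}

\section{The interior estimate}\label{sec:Est}

The components of $D^{(l)}F$ are sections of $\fh$. So Theorem \ref{thm:e} follows from Proposition \ref{p:ft} and the next result.

\begin{thm}\label{thm:est}
Let $D$ be a connection of finite type over a Riemannian manifold $(X,g)$. For every smooth section $b$ of $\fh$ and every compact set $Z\subset X$ there is a constant $C$ such that $\sup_Z|b|_H\leq C$ for all harmonic metrics $H$.
\end{thm}
\begin{proof}
We work on a closed coordinate ball $\bar B_R$ with $R\leq1$. All constants are independent of $H$. Choose $k$ such that $\cF_k$ spans $\fh$ over $\bar B_R$, and set
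\begin{equation}\label{WP}
W_l=\sum_{a\in\cF_l}|a|^2,\qquad W=1+W_k,\qquad P=W+\sum_{a\in\cF_k}|[\psi,a]|^2 .
\end{equation}
A smooth section $b$ of $\fh$ is a combination of the members of $\cF_k$ with smooth coefficients, so $|b|^2\leq C_bW$. It therefore suffices to bound $W$ on $B_{R/2}$. For $a\in\cF_k$, the sections $D_ia$ and $\tr_gD^{(2)}a$ lie in $\fh$. Hence (\ref{boch}), applied to $\End(E)$, gives
\begin{equation}\label{DW}
\Delta W\geq2P-CW,
\end{equation}
and we also have
\begin{equation}\label{da}
|Da|+|\nabla a|+|[\psi,a]|\leq CP^{1/2}\qquad(a\in\cF_k).
\end{equation}

Let $N=2^{k+3}$, and let $x_0\in B_R$ be a maximum point of $(R-|x|)^NW(x)$. Put $M=W(x_0)\geq1$ and $\rho=(R-|x_0|)/2$. We shall prove
\begin{equation}\label{goal}
\rho^NM\leq C,
\end{equation}
which bounds $W$ on $B_{R/2}$.

For $-2\leq l\leq k$, let $B^l$ be the ball of radius $2^{-l-2}\rho$ about $x_0$. The choice of $x_0$ gives $W\leq2^NM$ on $B^{-2}$. For $l\geq-1$, choose a cut-off function $0\leq\zeta_l\leq1$, supported in $B^{l-1}$ and equal to $1$ on $B^l$, with $|d\zeta_l|\leq C\rho^{-1}$ and $|\Delta\zeta_l|\leq C\rho^{-2}$. Integrating (\ref{DW}) against $\zeta_{-1}$ gives
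\begin{equation}\label{Pint}
\rho^{-m}\int_{B^{-1}}P\leq C\rho^{-2}M .
\end{equation}

\emph{Step 1: the curvature.} Fix $i,j$. Write $F_{ij}=\sigma+\sqrt{-1}\sigma'$ with $\sigma,\sigma'$ self-adjoint, and put $Q=[\sigma,\sigma']$, so that $[F_{ij},F_{ij}^*]=-2\sqrt{-1}Q$. Since $\nabla$ commutes with taking adjoints and $[\psi,a^*]=-[\psi,a]^*$, the bounds for $\nabla a$ and $[\psi,a]$ in (\ref{da}) also hold for $\sigma$ and $\sigma'$. Therefore
\[
|Q|\leq CW,\qquad|\nabla Q|+|[\psi,Q]|\leq CW^{1/2}P^{1/2}.
\]
By (\ref{parts}), $\sigma=\nabla_i\psi_j-\nabla_j\psi_i$, and so
\begin{equation}\label{key}
Q=\nabla_i[\psi_j,\sigma']-\nabla_j[\psi_i,\sigma']-[\psi_j,\nabla_i\sigma']+[\psi_i,\nabla_j\sigma'].
\end{equation}
Pair (\ref{key}) with $\zeta_0Q$ and integrate. In the first two terms we integrate by parts, and in the last two we use that $\ad\psi$ is self-adjoint. Then $\psi$ occurs only through $[\psi,\sigma']$ and $[\psi,Q]$, and we obtain
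\[
\int\zeta_0|Q|^2\leq C\int\big(\zeta_0W^{1/2}P+|d\zeta_0|WP^{1/2}\big)\leq C\rho^{m-2}M^{3/2},
\]
where the last inequality uses (\ref{Pint}).

Every $r\times r$ matrix $a$ with spectral radius $\varrho(a)$ satisfies
\[
|a|^4\leq C_r\big(|[a,a^*]|^2+\varrho(a)^4\big).
\]
Indeed, both sides are continuous and homogeneous of degree $4$, and a normal nilpotent matrix is zero. The spectral radius of $F_{ij}$ does not depend on $H$. Hence $\rho^{-m}\int_{B^0}W_0^2\leq C\rho^{-2}M^{3/2}$. By the Cauchy-Schwarz inequality and $\rho\leq1$, this proves the case $l=0$ of
\begin{equation}\label{ind}
\rho^{-m}\int_{B^l}W_l\leq C\rho^{-2}M^{1-2^{-l-2}},\qquad0\leq l\leq k .
\end{equation}

\emph{Step 2: derivatives of the curvature.} Assume (\ref{ind}) for some $l<k$, and let $a\in\cF_l$. Apply (\ref{ibp}) with $b=a$ and $c=D_ia\in\cF_k$. By (\ref{da}) and (\ref{Pint}),
\[
\begin{split}
\rho^{-m}\int\zeta_{l+1}|D_ia|^2&\leq C\Big(\rho^{-m}\int_{B^l}W_l\Big)^{1/2}\Big(\rho^{-m}\int_{B^l}(P+\rho^{-2}W)\Big)^{1/2}\\
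&\leq C\rho^{-2}M^{1-2^{-l-3}} .
\end{split}
\]
This gives (\ref{ind}) for $l+1$.

\emph{Step 3: conclusion.} By (\ref{DW}), $\Delta W\geq-CW$. The mean value inequality and (\ref{ind}) give
\[
M\leq C\rho^{-m}\int_{B^k}W\leq C\rho^{-2}M^{1-2^{-k-2}},
\]
which is (\ref{goal}).
\end{proof}

Let $\cA\subset\End(E)$ be the $D$-invariant bundle of unital associative algebras generated by $\fh$. Locally, its sections are sums of products of functions and sections of $\fh$. So Theorem \ref{thm:est} also holds for sections of $\cA$.

\begin{cor}\label{c:cpt}
Let $D$ be of finite type, and suppose that the pull-back of $(E,D)$ to the universal cover is simple. Then the harmonic metrics with a given determinant form a compact set in the $C^\infty_{loc}$ topology.
\end{cor}
\begin{proof}
By Burnside's theorem, $\cA=\End(E)$. Fix a metric $K$. On each compact set we then have $|b|_H\leq C|b|_K$ for all $b\in\End(E)$ and all harmonic $H$. This bounds the ratio of any two eigenvalues of $K^{-1}H$. Their product is fixed, so Lemma \ref{l:cpt} applies.
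\end{proof}

\section{Proof of Theorem \ref{thm:m}}\label{sec:Ex}

\subsection{Bundles of semisimple Lie algebras}
Let $\fg$ be a complex semisimple Lie algebra with Killing form $\kappa$. A compact real form $\fu$, with conjugation $a\mapsto\bar a$, defines the Hermitian inner product $h(a,b)=-\kappa(a,\bar b)$. We call it a \emph{Cartan metric}. We recall some standard facts.
\begin{itemize}
\item One has $|\ad a|_h=|a|_h$ for all $a\in\fg$.
\item The Cartan metrics are exactly the $h(e^{\ad s}\cdot,\cdot)$ with $s\in\sqrt{-1}\fu$. In particular they form a closed set of inner products, all with the same determinant.
\item Every compact subgroup of $\Aut(\fg)$ preserves a Cartan metric.
\end{itemize}
In the next two statements, $\fs$ is a bundle of complex semisimple Lie algebras over $(X,g)$, with a connection $D$ for which the bracket $\mu\in\Gamma(\fs^*\otimes\fs^*\otimes\fs)$ is parallel.

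\begin{lem}\label{l:cartan}
If $\fs$ has a harmonic metric $h$ for which $|\mu|_h$ is constant, then it has a harmonic Cartan metric. If $X$ is compact, $|\mu|_h$ is constant for every harmonic $h$.
\end{lem}
\begin{proof}
The second statement follows from (\ref{par}) and the maximum principle. For the first, write $D=\nabla+\psi$ with respect to $h$. By (\ref{par}), $\psi\cdot\mu=0$, and hence $\nabla\mu=0$. So the compact groups $U_x=\Aut(\fs_x)\cap U(\fs_x,h_x)$ correspond to each other under $\nabla$-parallel transport, and they contain the holonomy groups of $\nabla$. Choose a $U_{x_0}$-invariant Cartan metric at one point $x_0$. It extends to a $\nabla$-parallel Cartan metric $h'$, which is $U_x$-invariant at every $x$. The values of $\sqrt{-1}\psi$ are $h$-skew-adjoint derivations, so they lie in the Lie algebra of $U_x$. Thus $\psi$ is $h'$-self-adjoint. Therefore $D=\nabla+\psi$ is also the decomposition with respect to $h'$, and $h'$ satisfies (\ref{harm}).
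\end{proof}

\begin{prop}\label{p:curved}
If $\fh_x=\ad(\fs_x)$ for every $x\in X$, then $\fs$ has a harmonic Cartan metric.
\end{prop}
\begin{proof}
Choose nonempty relatively compact open sets $\Omega_n$ increasing to $X$. For each $n$ there are a compact Riemannian manifold $X_n$, containing $(\Omega_n,g)$ as an open subset, and a smooth map $f_n:X_n\to X$ which is the identity on $\Omega_n$. If $X$ is compact, take $X_n=X$. Otherwise, take the double of a compact connected smooth domain whose interior contains $\bar\Omega_n$, and smooth the folding map away from $\bar\Omega_n$.

Let $x\in\Omega_n$. The Zariski closure of the holonomy group of $f_n^*\fs$ at $x$ is a subgroup of $\Aut(\fs_x)$ whose Lie algebra contains $\ad(\fs_x)$. It is therefore reductive, and the bundle with connection $f_n^*\fs$ is semisimple. By Theorem \ref{thm:WZ} and Lemma \ref{l:cartan}, it has a harmonic Cartan metric. Let $h_n$ be the restriction of this metric to $\Omega_n$.

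The connection on $\fs$ is of finite type. For each section $a$ of $\fs$, Theorem \ref{thm:est} on $\Omega_j$ bounds $|a|_{h_n}=|\ad a|_{h_n}$ on compact subsets of $\Omega_j$, uniformly in $n\geq j$. So the $h_n$ are locally uniformly bounded above. They all have the same determinant, so they are also locally uniformly bounded below. By Lemma \ref{l:cpt}, a subsequence converges to a harmonic Cartan metric on $X$.
\end{proof}

\subsection{Reduction to a flat bundle}
Let $(E,D)$ be semisimple and of finite type. Fix $x_0\in X$, and let $G\subset GL(E_{x_0})$ be the complex Zariski closure of the holonomy group. It acts faithfully and semisimply, so it is reductive, possibly disconnected. The subalgebra $\fh_{x_0}$ of its Lie algebra $\fg$ is normalized by the holonomy group, hence by $G$. So it is an ideal, and there is a $G$-invariant decomposition
\begin{equation}
\fg=\fz\oplus\fg_1\oplus\fg_2 .
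\end{equation}
Here $\fz$ is the centre, $\fg_1$ is the sum of the simple ideals contained in $\fh_{x_0}$, and $\fg_2$ is the sum of the other simple ideals. We have $\fg_1\subset\fh_{x_0}\subset\fz\oplus\fg_1$. Parallel transport of $\fg_1$ and $\fg_2$ gives $D$-invariant bundles of semisimple Lie algebras $\fs_1,\fs_2\subset\End(E)$. The bundle $\fs_1$ satisfies the hypothesis of Proposition \ref{p:curved}.

Since $[\fh,\fs_2]=0$, the bundle $\fs_2$ is flat. We call it the \emph{flat factor} of $(E,D)$. Its monodromy group is Zariski dense in the image of $G$ in $\Aut(\fg_2)$, so it is a semisimple flat bundle.

\begin{thm}\label{thm:red}
Let $(E,D)$ be semisimple and of finite type over an arbitrary Riemannian manifold. If its flat factor is zero or has a harmonic Cartan metric, then $(E,D)$ has a harmonic metric.
\end{thm}
\begin{proof}
By Proposition \ref{p:curved} and the hypothesis, there are harmonic Cartan metrics $h_1,h_2$ on $\fs_1,\fs_2$. Let $U$ be a maximal compact subgroup of $G$, with Lie algebra $\fu$, and fix a $U$-invariant inner product on $E_{x_0}$. The connection $D$ comes from a principal $G$-bundle. This bundle has a smooth reduction to $U$, because $G/U$ is contractible. Any such reduction gives a metric $K$ on $E$ and Cartan metrics $k_j$ on $\fs_j$. The decomposition $D=D_K+\psi_K$ corresponds to $\fg=\fu\oplus\sqrt{-1}\fu$, and
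\[
\psi_{k_j}=\ad\psi_K|_{\fs_j},\qquad D_{k_j}^*\psi_{k_j}=\ad(D_K^*\psi_K)|_{\fs_j}.
\]
Write $h_j=k_j(e^{\ad s_j}\cdot,\cdot)$ with $s_j$ a smooth $K$-self-adjoint section of $\fs_j$. After moving the reduction by $e^{-(s_1+s_2)/2}$, we may assume that $k_j=h_j$. Then $\Phi=D_K^*\psi_K$ commutes with $\fs_1$ and $\fs_2$. It is therefore a section of the real subbundle $\mathcal{Z}\subset\End(E)$ with fibre $\fz\cap\sqrt{-1}\fu$.

On $\mathcal{Z}$ we have $D=D_K$. For a section $s$ of $\mathcal{Z}$ and $H=K(e^s\cdot,\cdot)$, formula (\ref{change}) gives $\psi_H=\psi_K-\frac12Ds$. By (\ref{harm}), $H$ is harmonic if and only if
\begin{equation}\label{poisson}
\tr_gD^{(2)}s=-2\Phi .
\end{equation}
The identity component of $G$ acts trivially on $\fz$. So $\mathcal{Z}$ has a parallel orthonormal frame on a finite Galois cover of $X$, where (\ref{poisson}) becomes a system of scalar Poisson equations. If $X$ is noncompact, they are solvable because $\Delta$ is surjective on the smooth functions of a connected noncompact Riemannian manifold (\cite{Mal}). If $X$ is compact, they are solvable because $D_K^*\psi_K$ is $L^2$-orthogonal to $D_K$-parallel sections. Averaging over the deck group gives a solution on $X$.
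\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:m}]
By Proposition \ref{p:ft}, $D$ is of finite type. We check the hypothesis of Theorem \ref{thm:red}.

In case (b), the Zariski closure of the monodromy group of $\fs_2$ has a solvable Lie algebra. This Lie algebra is $\ad(\fg_2)$, so $\fg_2=0$. In case (c), the commutant of $\fh_{x_0}$ in $\End(E_{x_0})$ is abelian by Schur's lemma. It contains $\fg_2$, so again $\fg_2=0$.

In case (a), let $f:X\to Y$ be the given map. Then $\fs_2=f^*\fs$ for a flat bundle of Lie algebras $\fs$ over $Y$ with semisimple monodromy. We claim that $\fs$ has a pluriharmonic metric $h$ for which the bracket has constant length. If $Y$ is compact K\"ahler, this follows from \cite{Cor} and Lemma \ref{l:cartan}.

If $Y$ is quasi-projective, we use the theorem of Jost-Zuo and Mochizuki (\cite{JZ}, \cite[Theorem 1.1]{M1}; see also \cite[\S11.3]{M2}). It says that a flat bundle over $Y$ is semisimple if and only if it has a tame pure imaginary pluriharmonic metric. On a simple flat bundle such a metric is unique up to a constant. On $\bigoplus_\chi\C^{m_\chi}\otimes L_\chi$, with the $L_\chi$ simple and pairwise non-isomorphic, every such metric is an orthogonal sum of products of constant metrics on $\C^{m_\chi}$ with the metrics of the $L_\chi$. In particular, parallel sections have constant length. This class of metrics is closed under duals and tensor products, so the claim follows by considering $\fs^*\otimes\fs^*\otimes\fs$.

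The metric $f^*h$ on $\fs_2$ is pluriharmonic, hence harmonic for every K\"ahler metric on $X$. Lemma \ref{l:cartan} now gives a harmonic Cartan metric on $\fs_2$.
\end{proof}

\begin{rem}\label{r:riem}
In cases (b) and (c) we used only that $D$ is of finite type, and this property does not involve a metric on $X$. So in these cases a harmonic metric exists for \emph{every} Riemannian metric on $X$. Cases (b) and (c) also hold over any Riemannian manifold for real analytic connections, and for solutions of the $GL(r,\C)$ Yang-Mills equation, which is all that the proof of Proposition \ref{p:ft} requires.
\end{rem}

\section{Proof of Theorem \ref{thm:c}}\label{sec:Con}

Let $X$ be simply connected and let $(E,D)$ be NHYM. If $(E,D)$ is semisimple, the harmonic metrics required in (1) and (2) exist by Remark \ref{r:riem}. For the converse statements, let $\cJ\subset\cA$ be the $D$-invariant subbundle whose fibres are the Jacobson radicals. Since $E_x$ is a faithful $\cA_x$-module, $(E,D)$ is semisimple if and only if $\cJ=0$. We begin with an algebraic lemma.

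\begin{lem}\label{l:alg}
Let $\phi:\cA_x\to\End(\C^r)$ be a representation. If the orthogonal projection of $\End(\C^r)$ onto $\phi(\cJ_x)$ commutes with $\ad\phi(a)$ for all $a\in\fh_x$, then $\phi(\cJ_x)=0$.
\end{lem}
\begin{proof}
Put $J=\phi(\cJ_x)$ and $S=J\C^r$. Taking adjoints in the hypothesis gives $[\phi(a)^*,J]\subset J$, so $\phi(a)^*S\subset S$ for all $a\in\fh_x$. Thus $S^\perp$ is an $\cA_x$-submodule, and $JS^\perp\subset S\cap S^\perp=0$. It follows that $S=JS$. Since $J$ is nilpotent, $S=0$.
\end{proof}

Suppose that $\cJ\neq0$. Given a harmonic metric $H$ on $E$ and a metric $k$ on $\det\cJ$, we apply Lemma \ref{l:sub} to $\cJ\subset\End(E)$. Thus $\pi$ will denote the orthogonal projection of $\End(E)$ onto $\cJ$, and $u=\log(\det(H|_{\cJ})/k)$. By Theorem \ref{thm:est} for sections of $\cA$, the function $u$ is bounded above on compact sets independently of $H$.

\begin{proof}[Proof of Theorem \ref{thm:c}(2)]
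Suppose that $H$ is harmonic and $\cJ\neq0$. The line bundle $\det\cJ$ descends to $Y$, and we let $k$ be the pull-back of a harmonic metric. Then $\Delta u=|D\pi|^2$. All deck translates of $H$ are harmonic and $Y$ is compact, so $u$ is bounded above on $X$. Rescale $k$ so that $\sup u=0$.

Translating a maximizing sequence into a compact set, we obtain harmonic metrics $H_n$ and points $x_n\to x$ with $u_n\leq0$ and $u_n(x_n)\to0$. The weak Harnack inequality (\cite[Theorem 8.18]{GT}) for the nonnegative superharmonic functions $-u_n$ shows that $u_n\to0$ in $L^1$ on a coordinate ball about $x$. Below we shrink this ball finitely many times, and take norms with respect to $H_n$. Integrating $\Delta u_n=|D\pi_n|^2$ against a cut-off function gives $\|D\pi_n\|_{L^2}\to0$.

Let $\cF$ be one of the families $\cF_l$ which spans $\fh$ on the ball, and use it to define $W$ and $P$ as in (\ref{WP}). By Theorem \ref{thm:est} and (\ref{DW}), $W\leq C$ and $\int P\leq C$. For $a\in\cF$ put $c_a=[\ad a,\pi_n]$. Lemma \ref{l:sub} and (\ref{da}) give
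\[
|c_a|\leq C,\qquad|Dc_a|+|\psi\cdot c_a|\leq C(P^{1/2}+|D\pi_n|),
\]
and the right sides are bounded in $L^2$. As in (\ref{brackets}),
\[
c_{F_{ij}}=D_i(D_j\pi_n)-D_j(D_i\pi_n),\qquad c_{D_ia}=D_ic_a-[\ad a,D_i\pi_n].
\]
So (\ref{ibp}) gives, whenever $a$ and $D_ia$ belong to $\cF$,
\[
\int\zeta|c_{F_{ij}}|^2\leq C\|D\pi_n\|_{L^2},\qquad\int\zeta|c_{D_ia}|^2\leq C\big(\|c_a\|_{L^2}+\|D\pi_n\|_{L^2}\big).
\]
By induction, $\|c_a\|_{L^2}\to0$ for all $a\in\cF$. After passing to a subsequence, there is a point $y$ at which $u_n\to0$ and $|c_a|\to0$ for all $a\in\cF$.

An $H_n$-orthonormal basis of $E_y$ defines a representation $\phi_n:\cA_y\to\End(\C^r)$. The $\phi_n$ are bounded by Theorem \ref{thm:est}, so a subsequence converges to a representation $\phi$. Since $u_n(y)\to0$, the Gram determinant of the image under $\phi_n$ of a fixed basis of $\cJ_y$ stays away from zero. Hence $\phi$ is injective on $\cJ_y$, and $\pi_n(y)$ converges to the orthogonal projection onto $\phi(\cJ_y)$. This projection commutes with $\ad\phi(\fh_y)$, which contradicts Lemma \ref{l:alg}. So $(E,D)$ is semisimple.

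Now let $(E,D)$ be simple over $X$. It is then simple over $Y$, and we let $K$ be the pull-back of a harmonic metric over $Y$. For any harmonic $H$ on $X$, the function $\log\det(K^{-1}H)$ is harmonic by Lemma \ref{l:sub}. By (\ref{change}), after multiplying $H$ by the exponential of a harmonic function we may assume that $h=K^{-1}H$ has determinant $1$. The identity is a parallel section of $\operatorname{Hom}((E,K),(E,H))$, so (\ref{par}) gives
\begin{equation}\label{trh}
\Delta\tr h=4|\psi_H-\psi_K|^2,
\end{equation}
with the norm of that bundle. By Corollary \ref{c:cpt}, $\tr h$ is bounded, and a sequence of deck translates of $H$ converges to a harmonic metric $H'=K(h'\cdot,\cdot)$ such that $\tr h'$ attains the maximum value $\sup_X\tr h$. The strong maximum principle and (\ref{trh}) give $\psi_{H'}=\psi_K$. Then $D_K$ preserves both metrics and $\psi_K$ is self-adjoint for both, so $Dh'=0$. By simplicity, $h'=Id$. Thus $\tr h\leq r$ and $\det h=1$, which forces $h=Id$.
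\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}(1)]
Assume $\cJ\neq0$. We construct a conformal metric for which there is no harmonic metric. By part (2) we may assume that $X$ is noncompact. On a Riemann surface, (\ref{NHYM}) makes $F$ scalar and $\cJ=0$. So the real dimension $m$ is at least $4$.

Let $g$ be the K\"ahler metric, $k$ any metric on $\det\cJ$, and $\theta=\psi_k$. Take a smooth proper function $t:X\to[0,\infty)$. For $j\geq1$, put $U_j=\{4j<t<4j+3\}$, and choose a smooth function $0\leq\chi_j\leq1$ equal to $1$ on $\{t\leq4j+1\}$ and to $0$ on $\{t\geq4j+2\}$. By Theorem \ref{thm:est}, there is a constant $M_j$ such that $u\leq M_j$ on $\operatorname{supp}d\chi_j$ for every metric which is $g$-harmonic on $U_j$. Choose $T_j\geq\max(M_j,j)$ and then $\varepsilon_j\in(0,1]$ such that
\[
T_j^{-1}\int_X\chi_j^2|\theta|_g^2\,dv_g\leq\frac1j,\qquad\varepsilon_jT_j\int_X|d\chi_j|_g^2\,dv_g\leq\frac1j .
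\]
Let $0<\eta\leq1$ be a smooth function with $\eta=\varepsilon_j$ on $U_j$, and put $\hat g=\eta^{2/(m-2)}g$. Then $|\alpha|^2_{\hat g}dv_{\hat g}=\eta|\alpha|_g^2dv_g$ for every $1$-form $\alpha$.

Suppose that $H$ is $\hat g$-harmonic. It is $g$-harmonic on each $U_j$, so $u\leq T_j$ on $\operatorname{supp}d\chi_j$. Put $\xi=du-2\theta$ and $v_j=\min(e^{u/T_j},e^2)$. Multiply (\ref{sub}) by $\chi_j^2v_j$ and integrate by parts. With all norms and integrals taken for $\hat g$,
\[
\begin{split}
\int_X\chi_j^2v_j|D\pi|^2&=-\int_{\{u<2T_j\}}v_j\Big(T_j^{-1}\chi_j^2\langle\xi+2\theta,\xi\rangle+2\chi_j\langle d\chi_j,\xi\rangle\Big)\\
&\leq2e^2\int_X\Big(T_j^{-1}\chi_j^2|\theta|^2+T_j|d\chi_j|^2\Big)\leq\frac{4e^2}{j}.
\end{split}
\]
Since $\chi_j^2v_j\to1$ locally uniformly, $D\pi=0$. So $\pi$ commutes with $\ad\fh$, and Lemma \ref{l:alg} gives $\cJ=0$. This is a contradiction.
\end{proof}

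\subsection{Examples}
The first example shows that Theorem \ref{thm:m} applies to connections of arbitrary growth. The other two show that neither semisimplicity nor the NHYM condition can be omitted from it, even on Euclidean space.

\begin{exa}
On $\C^2$ with coordinates $(z,w)$, let $D=d+A(z)\,d\bar w$, where $A:\C\to\mathfrak{gl}(r,\C)$ is entire. Then $F=A'(z)\,dz\wedge d\bar w$, so $D$ is NHYM. The algebra $\fh_0$ contains the matrices $A^{(l)}(0)$ for $l\geq1$. If they have no common nontrivial invariant subspace, then $D$ is simple. It then has a harmonic metric, however fast $A$ grows.
\end{exa}

\begin{exa}
Let $Y$ be the square of an elliptic curve with the product flat metric, and let $L=\mathcal{O}(p)\boxtimes\mathcal{O}(-p)$. It has a Chern connection $D_L$ with constant, nonzero, primitive curvature. By the K\"unneth formula there is a nonzero $\bar\partial$-harmonic form $\beta\in\Omega^{0,1}(L)$. The K\"ahler identities show that
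\[
D=\begin{pmatrix}D_L&\beta\\0&d\end{pmatrix}
\]
is a NHYM connection on $L\oplus\mathcal{O}$. An invariant complement of $L$ over $\C^2$ would give a section $s$ with $D_Ls=-\beta$. Such a section is unique, since $D_L$ has nonzero curvature. It would therefore descend to $Y$ and make $\beta$ exact, which is impossible. So the pull-back of $D$ to $\C^2$ is not semisimple. By Theorem \ref{thm:c}(2), it has no harmonic metric.
\end{exa}

\begin{exa}\label{ex:3}
On the Euclidean plane $\C$, let $\alpha$ be a real $1$-form which vanishes for $|z|\leq1$ and satisfies $d\alpha=e^j\,dx\wedge dy$ on the annulus $3j-1<|z|<3j+1$, for each $j\geq1$. Let $\alpha'$ be a non-closed $1$-form with compact support in $|z|<1$. Put
\[
D=d+N\alpha+N^t\alpha',\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
An invariant line subbundle is preserved by the curvature and by parallel transport. It would equal $\ker N$ for $|z|>1$ and $\ker N^t$ for $|z|<1$, contradicting continuity. Thus $D$ is simple.

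Suppose that $H$ is harmonic. On a unit disc centred at a point with $|z|=3j$, a translation and a gauge transformation take the pair $(D,e^jN)$ to the fixed model $(d+Nx\,dy,N)$, which is of finite type. So Theorem \ref{thm:est} gives $|N|_H\leq Ce^{-j}$ on $|z|=3j$, with $C$ independent of $j$. On the other hand, $N$ is parallel for $|z|>1$, so $\log|N|_H$ is subharmonic there by Lemma \ref{l:sub}. Its mean over $|z|=R$ is a convex function of $\log R$, and is therefore bounded below by an affine function of $\log R$. This contradicts the upper bound $\log C-j$ at $R=3j$. Hence $D$ has no harmonic metric.
\end{exa}

\end{document}
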